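# Hitchin sections and the components of real character varieties of Sasakian three-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a compact Sasakian three-manifold with negative basic first Chern class. In every rank $n$ we construct a finite family of real sections of the Hitchin map, indexed by explicit data at the exceptional Reeb orbits. Each is a diffeomorphism from a space of basic differentials onto a connected component of a real character variety. The usual Hitchin component is one member of the family. When the Reeb quotient has positive genus and $n\ge3$, we prove that every other component of its $PGL_n\mathbb R$ character variety contains a representation into a compact group. We then count the components for $PSL_n\mathbb R$.

## 1. Introduction

Let $M$ be a compact connected Sasakian three-manifold with $c_{1,B}(T^{1,0})=-C[d\eta]$, $C>0$. The Reeb flow is a Seifert fibration, with nonzero Euler number, over a compact hyperbolic orbifold $X=\Gamma\backslash\mathbb H$ [Be]. Here $\Gamma=\pi_1M/\langle h\rangle$, where $h$ is the central class of a regular fibre. Basic holomorphic differentials on $M$ are holomorphic differentials on $X$.

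Let $g$ be the genus of the underlying Riemann surface $|X|$. Let $x_1,\dots,x_\ell$ be the cone points, $m_j$ their orders, and $c_j\in\Gamma$ the corresponding elliptic generators. We write $\mathcal X(\cdot\,,G)$ for the space of conjugacy classes of completely reducible representations into $G$.

### Previous results

* Kasuya [K] assumes also that $c_1(T^{1,0})=0$. He maps the basic quadratic differentials diffeomorphically onto one component of the $SL_2\mathbb R$ character variety of $\pi_1M$, and lifts this map to $\widetilde{SL_2\mathbb R}$.
* Nasatyr and Steer [NS] describe the real components for orbifolds in rank two.
* For $\ell=0$, Hitchin [H2] constructs his section in every rank. For $n\ge3$ he proves that $\mathcal X(\Gamma,PSL_n\mathbb R)$ has three components if $n$ is odd and six if $n$ is even.
* Alessandrini, Lee and Schaffhauser [ALS] prove, for orbifolds and adjoint split groups, that the component containing the Fuchsian representations is a ball parametrised by differentials. See [KSZ] for parabolic Teichmüller components.
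* González [Go] constructs several sections of the complex parabolic Hitchin map, for weights in the interior of the Weyl alcove.

In rank $n\ge3$, the theorem of [ALS] describes one component. We show that cone points produce many more components that are sections of the Hitchin map, and we extend Hitchin's classification and count to orbifolds of positive genus.

### Statement of the results

Call a finite set $S\subset\mathbb R$ **saturated** if $S=-S$ and
$$(s+\mathbb Z)\cap[-|s|,|s|]\subset S\qquad\text{for every }s\in S .$$
Let $w_d(S)$ be the diameter of a set of $d$ points of $S$ closest to $0$. Put
$$p_d(S)=d-1-\lfloor w_d(S)\rfloor,\qquad \Delta(S)=\#\{(s,t)\in S^2: s-t\notin\mathbb Z\}.$$

A **type** of rank $n$ is a tuple $\mathbf S=(S_1,\dots,S_\ell)$ of saturated sets $S_j=\{s_{j,1}<\dots<s_{j,n}\}$ such that all differences of elements of $S_j$ lie in $\frac1{m_j}\mathbb Z$. It is **admissible** if
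$$\sum_{j=1}^{\ell}\sum_{i>k}s_{j,i}<(2g-2+\ell)\,\frac{k(n-k)}2\qquad(1\le k<n).\tag{1}$$
The **principal type** is $s_{j,i}=(i-\frac{n+1}2)/m_j$. Define
$$B_{\mathbf S}=\bigoplus_{d=2}^nH^0\Big(|X|,K_{|X|}^d\big(\textstyle\sum_jp_d(S_j)x_j\big)\Big).$$
We will see that its elements are holomorphic on the orbifold, so they are basic holomorphic differentials on $M$. We normalise the Hitchin map $\tau=(q_2,\dots,q_n)$ by $\det(\lambda-\varphi)=\lambda^n-\sum_dq_d\lambda^{n-d}$, where $\varphi$ is the Higgs field.

**Theorem A.** *Let $n\ge2$, $g\ge0$, and let $\mathbf S$ be admissible. There is a map*
$$\sigma_{\mathbf S}:B_{\mathbf S}\to\mathcal X(\Gamma,PGL_n\mathbb R),\qquad \tau\circ\sigma_{\mathbf S}=\mathrm{id},$$
*which is a diffeomorphism onto a connected component $\mathcal H_{\mathbf S}$ of dimension*
$$(2g-2)(n^2-1)+\sum_j\Delta(S_j).\tag{2}$$
*Distinct types give distinct components. Every $\rho\in\mathcal H_{\mathbf S}$ is absolutely irreducible on every finite-index subgroup, and $\rho(c_j)$ has eigenvalues $e^{2\pi is}$, $s\in S_j$, up to a common scalar.*

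*If $g\ge2$, every type is admissible. If $g=1$, all types but one are admissible.*

The principal type gives the component of [ALS]. For odd $n$, types correspond bijectively to tuples of conjugacy classes in $SL_n\mathbb R$ of orders dividing $m_j$ (Lemma 1). So for $n$ odd and $g\ge2$, *every* choice of local monodromies has its own Hitchin section.

**Theorem B.** *Let $n\ge3$ and let $\mathcal C$ be a connected component of $\mathcal X(\Gamma,PGL_n\mathbb R)$.*

1. *If $g\ge1$, then either $\mathcal C$ contains a representation into $PO(n)$, or $\mathcal C=\mathcal H_{\mathbf S}$ for an admissible $\mathbf S$. The two cases are exclusive.*
2. *In any genus, if $\tau$ is injective on $\mathcal C$ and some point of $\mathcal C$ has a generically regular nilpotent Higgs field, then $\mathcal C=\mathcal H_{\mathbf S}$ for an admissible $\mathbf S$.*

Put $\kappa=\lfloor n/2\rfloor$ and
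$$\nu_n(m)=\begin{cases}\dbinom{\kappa+\lfloor m/2\rfloor}{\kappa}&n\text{ odd},\\[3mm]\dbinom{\kappa-1+\lfloor m/2\rfloor}{\kappa}+\dbinom{\kappa-1+\lceil m/2\rceil}{\kappa}&n\text{ even}.\end{cases}$$
Let $Z$ be the centre of $\mathrm{Spin}(n)$. For a tuple $\mathbf C=(C_j)$ of conjugacy classes in $PSO(n)$, let $Z_{\mathbf C}\subset Z$ be generated by those $z$ for which $z\tilde c$ is conjugate to $\tilde c$, for some lift $\tilde c$ of an element of some $C_j$.

**Theorem C.** *Let $n\ge3$ and $g\ge1$. The number of connected components of $\mathcal X(\Gamma,PSL_n\mathbb R)$ is*
$$\sum_{\mathbf C}|Z/Z_{\mathbf C}|+\gcd(n,2)\Big(\prod_j\nu_n(m_j)-\delta_{g,1}\Big),$$
*where $C_j$ runs over the classes of order dividing $m_j$. For odd $n$ this equals*
$$2\prod_j\binom{\kappa+\lfloor m_j/2\rfloor}{\kappa}+\prod_j\binom{\kappa+\lfloor (m_j-1)/2\rfloor}{\kappa}-\delta_{g,1}.$$

For $\ell=0$ we recover Hitchin's numbers three and six. For $g=2$, one cone point of order $7$, and $n=5$, there are thirty components. Ten of them are balls $\mathcal H_{\mathbf S}$, and one of these ten is the component of [ALS].

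**Theorem D.** *The space $\mathcal X(\Gamma,PSL_n\mathbb R)$ is open and closed in $\mathcal X(\pi_1M,PSL_n\mathbb R)$, and it contains $\gcd(n,2)$ copies of each $\mathcal H_{\mathbf S}$. Let $G'\to PSL_n\mathbb R$ be a connected covering group with kernel $Z'$. The preimage of such a copy in $\mathcal X(\pi_1M,G')$ is either empty or consists of $|\mathrm{Hom}(\pi_1M,Z')|$ components. Each of these is the diffeomorphic image of $B_{\mathbf S}$ under a lift of $\sigma_{\mathbf S}$.*

*For $G'=SL_n\mathbb R$, the preimage is nonempty if and only if $n$ is odd or*
$$\sum_j(2m_js_{j,\kappa+1}-1)[f_j]=0\quad\text{in }H_1(M;\mathbb Z/2),$$
*where $f_j$ is the exceptional fibre over $x_j$. This always holds for the principal type.*

Kasuya's Theorem 1.1 is the case $n=2$ of the principal type, and his hypothesis $c_1(T^{1,0})=0$ is not needed for it. To my knowledge, Theorem A is new for the non-principal types in general rank, and Theorems B and C are new in the presence of cone points. We do not classify all components when $g=0$, nor those on which $h$ has non-central image.

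The strategy of minimising energy is Hitchin's [H2]. The main new ingredients are the saturation condition and the exclusion of reducible minima, including in genus one.

## 2. Background

Every representation $\Gamma\to PGL_n\mathbb R=SL_n^\pm\mathbb R/\{\pm I\}$ lifts to a linear representation of a central extension $\hat\Gamma$ of $\Gamma$ by $\{\pm1\}$, with $-1\mapsto-I$. Any such $\hat\Gamma$ has a torsion-free normal subgroup $\Lambda$ of finite index, because a class in $H^2(\cdot\,,\mathbb Z/2)$ of a closed oriented surface dies on a connected double cover. Put $Y=\Lambda\backslash\mathbb H$.

A *bundle* means a $\hat\Gamma$-equivariant holomorphic bundle on $\mathbb H$, equivalently a $\hat\Gamma/\Lambda$-equivariant bundle on $Y$. Sections, forms, morphisms and subbundles are equivariant unless stated otherwise. Degrees are computed on $Y$ and divided by $\deg(Y\to X)$. We write $K$ for the canonical bundle.

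A bundle is *even* or *odd* according as $-1$ acts by $1$ or $-1$. The invariant local sections of an even bundle $N$ form a vector bundle $|N|$ on $|X|$. It has the same rank and cohomology as $N$, and $\deg|N|\le\deg N$. Riemann–Roch therefore gives
$$g\ge1,\quad N\text{ even},\quad\deg N<0\quad\Longrightarrow\quad H^1(N)\neq0.\tag{3}$$

An *orthogonal Higgs bundle* $(E,Q,\varphi)$ is an odd bundle $E$ with a nondegenerate holomorphic symmetric form $Q$ and a $Q$-symmetric field $\varphi\in H^0(\mathrm{End}\,E\otimes K)$. Stability refers to the Higgs bundle $(E,\varphi)$.

We use the following standard facts of non-abelian Hodge theory [C, H1, H2, S1, S2]. The equivariant homeomorphism for $PGL_n\mathbb R$ is in [ALS, §3.4]. Write $\mathcal X=\mathcal X(\Gamma,PGL_n\mathbb R)$.

**(N1)** Completely reducible complex representations of $\hat\Gamma$ correspond to polystable Higgs bundles of degree zero, and irreducible ones to stable ones. The correspondence preserves the underlying smooth equivariant bundle. It commutes with sums, tensor operations and restriction to finite-index subgroups.

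Real representations with $-1\mapsto-I$ correspond to polystable orthogonal Higgs bundles. Determinant $\pm1$ corresponds to $\operatorname{tr}\varphi=0$, and relatively compact image to $\varphi=0$. Decomposing into real irreducibles writes a polystable orthogonal Higgs bundle as an orthogonal sum of blocks. Each block is either stable or *hyperbolic*, meaning $W\oplus W^*$ with $W$ stable and $Q$ the duality pairing.

**(N2)** After projectivisation, the correspondence is a homeomorphism between $\mathcal X$ and the Higgs moduli space. In particular $\tau$ is continuous. Also, a continuous family of polystable traceless orthogonal Higgs structures on a fixed smooth $(E,Q)$ gives a continuous family in $\mathcal X$. For stable objects the correspondence takes smooth families to smooth families in both directions.

**(N3)** The energy $e=\|\varphi\|_{L^2}^2$, computed with the harmonic metric, is additive and is continuous in polystable families. It is proper on $\mathcal X$: an energy bound gives a Lipschitz bound for the equivariant harmonic map, hence bounds the images of the generators up to conjugation. On the moduli space of stable Higgs bundles on $Y$, scaling $\varphi$ by $t>0$ is the gradient flow of $e$. So $t\mapsto e(E,t\varphi)$ is strictly increasing unless $(E,\varphi)$ is fixed by $\mathbb C^*$.

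The last statement also holds for an equivariantly stable $(V,\varphi)$ of degree zero. If the energy is not strictly increasing, all stable summands on $Y$ are fixed. The irreducible representations attached to $(V,t\varphi)$, $t\in\mathbb C^*$, then have the same restriction to $\Lambda$, so they are summands of one induced representation. The $\mathbb C^*$-orbit is thus finite, and it is a point because $\mathbb C^*$ is divisible.

A stable fixed point is *graded* [S2, Lemma 4.1]:
$$V=V_{-r}\oplus V_{-r+1}\oplus\dots\oplus V_r,\qquad\varphi(V_a)\subset V_{a+1}\otimes K,\qquad r\in\tfrac12\mathbb Z_{\ge0}.$$
The pieces are generalised eigenspaces of an isomorphism $(V,\varphi)\cong(V,2\varphi)$, so they are equivariant. We have centred the indices so that $V_{\pm r}\ne0$. Stability gives $\varphi|_{V_a}\neq0$ for $a<r$, and
$$\deg V_r<0<\deg V_{-r}\qquad\text{if }r>0.\tag{4}$$
Two grading operators differ by an endomorphism of $(V,\varphi)$, hence by a scalar. So the centred grading is unique. If $V$ is orthogonal, minus the transpose of the grading operator is another centred grading operator. Hence $Q$ pairs $V_a$ with $V_{-a}$.

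## 3. Construction of the sections

**Lemma 1.** *Let $S$ be a saturated set with $n$ elements.*

1. *Consecutive elements of $S$ differ by at most $1$.*
2. *$2\sum_{d=2}^np_d(S)=\Delta(S)$.*
3. *There are $\nu_n(m)$ such sets with differences in $\frac1m\mathbb Z$. For odd $n$, taking the eigenvalues $e^{2\pi is}$, $s\in S$, identifies them with the conjugacy classes of $SO(n)$ of order dividing $m$.*

*Proof.* (1) Suppose $s<s'$ are consecutive and $s'-s>1$. By symmetry we may assume $s'\ge|s|$. Then $s'-1\in S$ lies strictly between them, a contradiction.

(2) List $S$ as $t_1,\dots,t_n$ with $|t_i|$ nondecreasing. The convex hull $I_d$ of $t_1,\dots,t_d$ has length $w_d$ and has $t_d$ as an endpoint. It lies in $[-|t_d|,|t_d|]$ and contains no other points of $S$. By saturation, all $\lfloor w_d\rfloor+1$ points of $(t_d+\mathbb Z)\cap I_d$ lie in $S$. Thus
$$p_d(S)=\#\{i<d:t_i-t_d\notin\mathbb Z\}.$$
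Summing over $d$ proves (2).

(3) For each $\theta\in[0,\frac12]$, list the positive elements of $\pm\theta+\mathbb Z$ in increasing order. A symmetric set is saturated exactly when it meets every list in an initial segment, and contains $0$ if it contains a nonzero integer. So $S$ is specified by a multiset of $\kappa$ values of $\theta$, where $\theta=0$ is forbidden if $n$ is even.

For odd $n$ we have $0\in S$, so $\theta\in\frac1m\mathbb Z$. There are $\lfloor m/2\rfloor+1$ possible values, and the numbers $2\pi\theta$ are the rotation angles classifying conjugacy classes in $SO(n)$.

For even $n$, the set $S$ lies in $\frac1m\mathbb Z$ or in $\frac1{2m}+\frac1m\mathbb Z$. These cases allow $\lfloor m/2\rfloor$ and $\lceil m/2\rceil$ values of $\theta$ respectively. Counting multisets gives $\nu_n(m)$. ∎

For example, $\{0,\pm a\}$ with $a>0$ is saturated exactly when $a\le\frac12$ or $a=1$. The numbers $p_d$ are the pole orders occurring in the parabolic Hitchin base [BK], though we do not use this.

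### Proof of Theorem A

*The bundle.* Put $k_{j,i}=m_j(s_{j,i+1}-s_{j,i})$, a positive integer. Let $D_i$ be the invariant divisor on $\mathbb H$ with multiplicity $k_{j,i}-1$ at each point over $x_j$. Then $D_i=D_{n-i}$.

Choose on $\mathbb H$ a square root $L_1$ of
$$\mathcal N=K^{n-1}(-D_1-\dots-D_{n-1}),$$
and let $\hat\Gamma$ be the group of lifts to $L_1$ of the action of $\Gamma$ on $\mathcal N$. Set
$$L_{i+1}=L_i\otimes K^{-1}(D_i),\qquad E=L_1\oplus\dots\oplus L_n,$$
and let $\iota_i:L_i\to L_{i+1}\otimes K=L_i(D_i)$ be the inclusion.

Since $D_i=D_{n-i}$, we have canonical isomorphisms $L_i\otimes L_{n+1-i}\cong\mathcal O$. They define $Q$. Away from the divisors, in the frames induced by a local coordinate, $\iota_i=1$ and $Q$ is the antidiagonal matrix of ones. So $Q$-symmetric matrices are those symmetric about the antidiagonal.

We compute
$$\deg L_i-\deg L_{i+1}=2g-2+\sum_j\big(1-(s_{j,i+1}-s_{j,i})\big).\tag{5}$$
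Together with $\deg E=0$, this gives $\deg L_i=\sum_js_{j,i}-(2g-2+\ell)(i-\frac{n+1}2)$. Hence (1) says exactly that $\sum_{i>k}\deg L_i<0$ for $1\le k<n$.

If $g\ge1$, then (5) and Lemma 1(1) show that $\deg L_i$ is nonincreasing in $i$. Admissibility then fails only if all these degrees are equal. That happens only if $g=1$ and all gaps in all the $S_j$ equal $1$. This proves the last assertion of the theorem.

*The Higgs field.* Call an interval $[a,b]\subset\{1,\dots,n\}$ *central* if $a<b$ and $|a+b-n-1|\le1$. For each $2\le d\le n$, there are either one or two central intervals with $d$ elements. Call this number $\epsilon_d$. When there are two, they are mirror images. For each of them $s_{j,b}-s_{j,a}=w_d(S_j)$, and
$$\mathrm{Hom}(L_b,L_a\otimes K)=K^d(-D_a-\dots-D_{b-1}).$$

Near $x_j$, take coordinates $z$ on $\mathbb H$ and $y=z^{m_j}$ on $|X|$. The differential $y^\gamma(dy/y)^d$ has order $m_j\gamma-d$ in $z$. It is a holomorphic section of the displayed bundle if and only if
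$$m_j\gamma-d\ge m_jw_d(S_j)-(d-1).$$
This is equivalent to $\gamma>w_d(S_j)$, that is, to $d-\gamma\le p_d(S_j)$. So the sections of this bundle form precisely the $d$-th summand of $B_{\mathbf S}$.

For $q\in B_{\mathbf S}$, let $\varphi_q$ have the entries $\iota_i$, together with the entry $q_d/\epsilon_d:L_b\to L_a\otimes K$ for each central interval $[a,b]$ of size $d$. All other entries are zero. Then $\varphi_q$ is holomorphic, traceless and $Q$-symmetric.

In the directed graph of this matrix, the only simple cycles are $a\to a+1\to\dots\to b\to a$ with $[a,b]$ central. Any two central intervals intersect. So each term in the expansion of the determinant involves at most one such cycle, and
$$\det(\lambda-\varphi_q)=\lambda^n-\sum_dq_d\lambda^{n-d}.\tag{6}$$

*Stability.* Let $U\subset E$ be a $\varphi_q$-invariant subbundle of rank $n-k$, with $0<k<n$, equivariant under some finite-index subgroup. Put $F_i=L_1\oplus\dots\oplus L_i$ and
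$$U_i=(U\cap F_i)/(U\cap F_{i-1})\subset L_i.$$
Then $\iota_i(U_i)\subset U_{i+1}\otimes K$, so $U_i\ne0$ exactly when $i>k$. Therefore $\deg U\le\sum_{i>k}\deg L_i<0$.

By (N1) we obtain a point $\sigma_{\mathbf S}(q)=[\rho]\in\mathcal X$, and its linear lift $\hat\rho$ is absolutely irreducible on all finite-index subgroups. By (6), $\tau\circ\sigma_{\mathbf S}=\mathrm{id}$.

At the fixed point of $c_j$, the isotropy characters of $L_{i+1}$ and $L_i$ have ratio $e^{\pm2\pi ik_{j,i}/m_j}$, with a sign independent of the index. Since $S_j=-S_j$, the eigenvalues of $\rho(c_j)$ are as stated.

*The image is a component.* A matrix that centralises $\rho$ projectively commutes with $\hat\rho$ up to a character of finite order. It commutes with the restriction to the kernel of that character, so it is scalar. Thus $\rho$ has trivial centraliser.

In particular $H^0(\Gamma,\mathfrak{sl}_n)=0$, and $H^2(\Gamma,\mathfrak{sl}_n)=0$ by duality. The representation variety is therefore smooth at $\rho$ [W], and conjugation is free and proper near its orbit [JM]. Hence $\mathcal X$ is a manifold near $[\rho]$, with dimension given by Weil's formula
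$$\dim H^1(\Gamma,\mathfrak{sl}_n)=(2g-2)(n^2-1)+\sum_j\operatorname{rank}\big(\mathrm{Ad}\,\rho(c_j)-1\big).$$
This is the number (2).

Composing $\tau$ with a linear projection onto $B_{\mathbf S}$ gives a continuous left inverse of $\sigma_{\mathbf S}$ on all of $\mathcal X$. By (N2), $\sigma_{\mathbf S}$ is smooth and the left inverse is smooth near its image. So $\sigma_{\mathbf S}$ is a smooth embedding with closed image.

Riemann–Roch and Lemma 1(2) give
$$\dim_{\mathbb R}B_{\mathbf S}\ge2\sum_{d=2}^n\Big((2d-1)(g-1)+\sum_jp_d(S_j)\Big)=(2g-2)(n^2-1)+\sum_j\Delta(S_j).$$
Since $\sigma_{\mathbf S}$ is an embedding, equality holds and its image is open. The image is therefore a connected component.

Finally, $\sigma_{\mathbf S}(0)$ is the only point of $\mathcal H_{\mathbf S}$ with nilpotent Higgs field. The maps induced by $\varphi_0$ between successive quotients of its kernel filtration have divisors $D_i$. These divisors depend only on the projectivised Higgs bundle, and they determine $\mathbf S$. ∎

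For the principal type all $D_i$ vanish, and (5) equals $\deg K>0$, so this type is always admissible. Here $(E,\varphi_0)$ is the $(n-1)$-st symmetric power of the uniformising Higgs bundle, and we recover the component of [ALS].

## 4. Deformations that lower the energy

The next lemma applies at both smooth and singular points of the moduli space.

Let $\mathcal V=(V,\bar\partial,\varphi)$ be a direct sum of pairwise non-isomorphic stable graded Higgs bundles of degree zero. Put $\mathcal D=\bar\partial+\varphi$. It acts by graded commutator on forms with values in $\mathrm{End}\,V$. Give a $(p,q)$-form that raises the grading by $k$ the **weight** $k-p$. Then $\mathcal D$ preserves weights, and weights add under products.

**Lemma 2.** *Let $\xi=\sum_{k\ge k_0}\xi_k$ be an $\mathrm{End}\,V$-valued one-form, where $\xi_k$ has weight $k$ and $k_0>0$. Suppose that $(\mathcal D+\xi)^2=0$, and that:*

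* *(a) $\xi_{k_0}$ is not $\mathcal D$-exact;*
* *(b) for every partition $V=P\oplus R$ of the stable summands into two nonempty families, the $\mathrm{Hom}(P,R)$-component of $\xi_{k_0}$ is not $\mathcal D$-exact.*

*Then the Higgs bundles $\mathcal V_t$ defined by $\mathcal D+\sum_kt^k\xi_k$ are stable for $t>0$, and $e(\mathcal V_1)<e(\mathcal V)$.*

*Proof.* The gauge transformation acting by $t^a$ on $V_a$ shows that $\mathcal V_t$ is isomorphic to $\mathcal V_1$ with its Higgs field multiplied by $t^{-1}$. So it suffices to prove stability for $t=1$.

The subbundles $F^a=\bigoplus_{b\ge a}V_b$ are holomorphic in $\mathcal V_1$, and the associated graded Higgs bundle is $\mathcal V$. Suppose $U\subset\mathcal V_1$ is a nonzero proper invariant subbundle with $\deg U\ge0$. Then $\operatorname{gr}U\subset\mathcal V$ is an invariant subsheaf of the same rank and degree. Since $\mathcal V$ is polystable with distinct summands, $\operatorname{gr}U=P$ for a partition as in (b).

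The projection $U\to P$ is then an isomorphism on associated graded bundles. So $U$ is the graph of a smooth map $u:P\to R$ whose components have positive weight. Write $\xi^{RP}$ for the block of $\xi$ from $P$ to $R$, and similarly for the other blocks. Invariance of the graph says
$$\mathcal Du+\xi^{RP}+\xi^{RR}u-u\xi^{PP}-u\xi^{PR}u=0.$$
The part of weight $k_0$ is $\mathcal Du_{k_0}+\xi^{RP}_{k_0}=0$, contradicting (b). Hence $\mathcal V_1$ is stable.

Suppose $\mathcal V_1$ were fixed by $\mathbb C^*$. Then $\mathcal V_t\cong\mathcal V_1$ for all $t>0$. Semicontinuity at $t=0$ gives a nonzero morphism $\mathcal V_1\to\mathcal V$. It is an isomorphism, since the source is stable and the target is semistable of the same rank and degree. In particular $\mathcal V$ is stable.

The inverse $f$ satisfies $\mathcal Df+\xi f=0$. Its lowest-weight component is an endomorphism of $\mathcal V$, hence a scalar. So we may assume that $f=1+(\text{terms of positive weight})$. In weight $k_0$ we get $\mathcal Df_{k_0}+\xi_{k_0}=0$, contradicting (a).

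By (N3), $e(\mathcal V_t)$ is therefore strictly decreasing for $t>0$. It is continuous at $t=0$, which proves the lemma. ∎

## 5. Proof of Theorem B

Let $n\ge3$. By properness, $e$ attains a minimum on $\mathcal C$. Represent a minimiser by a polystable orthogonal Higgs bundle $\mathcal E=(E,Q,\varphi)$.

The path $(E,Q,t\varphi)$, $t>0$, stays in $\mathcal C$. By (N3), every stable summand of $\mathcal E$ is therefore fixed by $\mathbb C^*$, and so is graded. In particular $\varphi$ is nilpotent. If $\varphi=0$, then $\mathcal C$ contains a representation into $PO(n)$. **Assume from now on that $\varphi\ne0$.**

All deformations below are orthogonal and polystable, and have nilpotent Higgs fields. By (N2) they stay in $\mathcal C$, so they cannot lower the energy.

### Step 1. If $g\ge1$, then $\mathcal E$ is stable

First, *every hyperbolic orthogonal summand $W\oplus W^*$ has zero Higgs field.* Otherwise $W$ has top index $r>0$. By (3) and (4), there is a form
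$$\beta\in A^{0,1}(\mathrm{Hom}(W_{-r},W_r))$$
that is not $\bar\partial$-exact. In weight $2r$, the complex defined by $\mathcal D$ is just the Dolbeault complex of this bundle. Hence $\beta$ is $\mathcal D$-closed and not $\mathcal D$-exact. Also $\beta\wedge\beta=0$ by type. Lemma 2 gives a deformation $W_t$, and $W_t\oplus W_t^*$ lowers the energy. This is a contradiction.

So some stable orthogonal block $V$ has nonzero Higgs field. Let $r>0$ be its top index. No other stable block is isomorphic to $V$ as a Higgs bundle. Indeed, the sum of the two would be $V\otimes\mathbb C^2$ with a nondegenerate form on $\mathbb C^2$, and the two isotropic lines would make it hyperbolic.

Suppose there is a second block $U$.

*Case 1: $U$ is stable.* Let $r'\ge0$ be its top index. Since $\deg V_r<0\le\deg U_{-r'}$, (3) gives a non-exact form
$$\beta\in A^{0,1}(\mathrm{Hom}(U_{-r'},V_r)).$$
Put $\xi=\beta-\beta^T$, where the transpose is taken with respect to $Q$. This form is skew, so $Q$ remains holomorphic for $\bar\partial+t\xi$.

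Its weight $r+r'$ is the top weight in both off-diagonal blocks, where $\mathcal D$ again reduces to $\bar\partial$. Thus $(\mathcal D+\xi)^2=0$, and neither off-diagonal component is exact. Lemma 2, applied to $V\oplus U$, lowers the energy.

*Case 2: $U=W\oplus W^*$.* Its Higgs field is zero. Tensor $W$ by a path of flat unitary line bundles $L$ pulled back from $|X|$, and $W^*$ by $L^{-1}$. This changes neither the component nor the energy.

An isomorphism $W\otimes L\cong(W\otimes L)^*$ forces $L^{2\operatorname{rk}W}\cong(\det W)^{-2}$, which holds for only finitely many $L$. Since $g\ge1$, we may therefore assume $W\not\cong W^*$. Now $V$, $W$ and $W^*$ are pairwise non-isomorphic.

By (3), choose $\beta\in A^{0,1}(\mathrm{Hom}(W\oplus W^*,V_r))$ with both components non-exact. Put $\xi=\beta-\beta^T$, so that $(\mathcal D+\xi)^2=0$ as before. Its four components
$$W\to V,\qquad W^*\to V,\qquad V\to W,\qquad V\to W^*$$
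are all non-exact. So (a) and (b) hold, and Lemma 2 again lowers the energy.

Both cases are impossible, so $\mathcal E=V$ is stable.

### Step 2. A vanishing condition

In this step $g$ is arbitrary, and we assume that $\mathcal E=V=V_{-r}\oplus\dots\oplus V_r$ is stable. We derive the criterion for minima used in [H2] and [BGG].

Let $\mathfrak h\cong\Lambda^2V$ and $\mathfrak m\cong S^2V$ be the bundles of skew and symmetric endomorphisms, with their induced gradings. Under these identifications,
$$[\varphi,u\wedge v]=(\varphi u)\cdot v-u\cdot(\varphi v).\tag{7}$$
Consider the maps of sheaves on $|X|$
$$\delta_k=\operatorname{ad}\varphi:|\mathfrak h_k|\longrightarrow|\mathfrak m_{k+1}\otimes K|.$$
We claim that
$$H^1(\ker\delta_k)=0=H^0(\operatorname{coker}\delta_k)\qquad(k\ge1).\tag{8}$$

The hypercohomology of the two-term complex $\delta_k$ is the weight-$k$ cohomology of the differential graded Lie algebra
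$$A^0(\mathfrak h)\xrightarrow{\ \mathcal D\ }A^{0,1}(\mathfrak h)\oplus A^{1,0}(\mathfrak m)\xrightarrow{\ \mathcal D\ }A^{1,1}(\mathfrak m).\tag{9}$$
As a complex, (9) is a direct summand of $(A^\bullet(\mathrm{End}\,V),\mathcal D)$. By stability and Serre duality, the second cohomology of the latter is spanned by the identity times an area form. This class has weight $-1$. So (9) has no second cohomology in positive weights.

Suppose $\xi_k$ represents a nonzero first cohomology class of (9) of weight $k\ge1$. We can then solve
$$\mathcal D\xi_l=-\tfrac12\sum_{a+b=l}[\xi_a,\xi_b]$$
in (9), successively for $l>k$. The process stops because only finitely many weights occur. Lemma 2 gives an orthogonal deformation of smaller energy, which is impossible.

So $\mathbb H^1(\delta_k)=0$. The exact sequence
$$0\to H^1(\ker\delta_k)\to\mathbb H^1(\delta_k)\to H^0(\operatorname{coker}\delta_k)\to0$$
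proves (8).

### Step 3. If $g\ge1$, every $V_a$ is a line bundle

We have $\ker\delta_{2r}=|\Lambda^2V_r|$. By (3), (4) and (8), $V_r$ has rank one. So does its dual $V_{-r}$.

Suppose some $V_i$ has rank greater than one, and take $i$ maximal. Then $-r<i<r$. The subbundle $N=\ker(\varphi|_{V_i})$ is nonzero, and $\deg N<0$ by stability. For $k=r+i\ge1$,
$$\mathfrak h_k=\bigoplus_{i\le a<k/2}V_a\wedge V_{k-a}.$$

Let $x=\sum x_a$ be a nonzero local section of $\ker\delta_k$, and let $a$ be the largest index with $x_a\ne0$. By (7), the component of $\delta_kx$ in $V_{a+1}\cdot V_{k-a}\otimes K$ is $(\varphi\otimes1)x_a$. If $a>i$, this is nonzero, because $\varphi\otimes1$ is then a nonzero map of line bundles. Hence $a=i$, and $x$ is a section of $N\otimes V_r$.

Conversely, (7) vanishes on $N\otimes V_r$. So $\ker\delta_k=|N\otimes V_r|$. Since $N\otimes V_r$ has negative degree, (3) contradicts (8).

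### Step 4. A minimising chain of line bundles has saturated local data

Again $g$ is arbitrary. Assume that $V$ is stable and that all $V_a$ are line bundles, so $n=2r+1$.

Fix $k\ge1$. The summands $V_a\wedge V_b$ of $\mathfrak h_k$, with $a<b$ and $a+b=k$, correspond bijectively to the summands $V_{a+1}\cdot V_b$ of $\mathfrak m_{k+1}$. By (7), $\delta_k$ is triangular, with nonzero diagonal entries
$$\varphi\otimes1:|V_a\otimes V_b|\longrightarrow|V_{a+1}\otimes V_b\otimes K|.\tag{10}$$
Its cokernel is therefore torsion, and so vanishes by (8). Taking determinants, we see that (10) is an isomorphism whenever $a<b$ and $a+b\ge1$.

Take any point of $\mathbb H$, with stabiliser of order $m\ge1$ in $\Gamma$. Let $z$ be a coordinate there in which the stabiliser acts by rotations. The invariant local map $\varphi/(dz/z):V_a\to V_{a+1}$ vanishes to some order $k_a\ge1$. Since $\varphi$ is $Q$-symmetric, $k_a=k_{-a-1}$. So there is a unique set $S=\{s_{-r}<\dots<s_r\}$ with
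$$s_{a+1}-s_a=k_a/m,\qquad s_{-a}=-s_a.$$

Composing these local maps gives an invariant section of $V_a\otimes V_b=\mathrm{Hom}(V_{-b},V_a)$ of order $m(s_a+s_b)$. Up to units, every nonzero invariant meromorphic section is this one times $z^{-ml}$, with $l\in\mathbb Z$. Such a section is holomorphic if and only if $l\le s_a+s_b$. Its image under (10) has order $m(s_{a+1}+s_b-l)-1$, so the image is holomorphic if and only if $l<s_{a+1}+s_b$.

As (10) is an isomorphism, no integer lies strictly between $s_a+s_b$ and $s_{a+1}+s_b$. Equivalently,
$$(s_a,s_{a+1})\cap(-s_b+\mathbb Z)=\emptyset\qquad(b\ge1,\ \ 1-b\le a\le b-1).\tag{11}$$

We show that $S$ is saturated. By symmetry it suffices to prove, for each $b>0$, that
$$(-s_b+\mathbb Z)\cap[-s_b,s_b]\subset S.\tag{12}$$

* Let $b\ge1$. By (11), every point of $-s_b+\mathbb Z$ in $[s_{1-b},s_b]$ belongs to $S$. The case $a=b-1$ of (11) gives $s_b-s_{b-1}\le1$, that is, $1-s_b\ge s_{1-b}$. Since also $-s_b\in S$, (12) follows.
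* Let $b=\frac12$. Then $n$ is even, so $n\ge4$. Applying (11) to the pair $(-\frac12,\frac32)$ gives $2s_{1/2}\le1$. The left side of (12) is then contained in $\{\pm s_{1/2}\}$.

When $m=1$, Lemma 1(1) forces every $k_a$ to equal $1$. So the maps $V_a\to V_{a+1}\otimes K$ have no zeros away from the cone points. At the cone points we obtain a type $\mathbf S$, and the zero divisors of these maps are the $D_i$ of Section 3.

The form $Q(\varphi^{n-1}\cdot,\cdot)$ identifies $V_{-r}^2$ with $\mathcal N$. This identifies $V_{-r}$ with $L_1$, and $\hat\Gamma$ with the group of lifts used in Section 3. The powers of $\varphi$ then identify $V_{-r+i}$ with $L_{i+1}$. These identifications respect $Q$, since $Q(\varphi^av,\varphi^bv)=Q(\varphi^{a+b}v,v)$.

Thus $\mathcal E\cong(E,Q,\varphi_0)$ in the notation of Section 3. Stability, tested on the subbundles $\bigoplus_{i>k}L_i$, shows that $\mathbf S$ is admissible. Hence $\mathcal C$ contains $\sigma_{\mathbf S}(0)$, and $\mathcal C=\mathcal H_{\mathbf S}$.

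### Conclusion

Steps 1–4 prove the alternative in part (1). The two cases are exclusive, because the only nilpotent Higgs field in $\mathcal H_{\mathbf S}$ is nonzero.

In part (2), the minimiser lies in $\tau^{-1}(0)$. By injectivity of $\tau$, it is the given generically regular nilpotent point. It is then indecomposable, hence stable. Since $\varphi^{n-1}\ne0$, all its graded pieces are line bundles. Steps 2 and 4 now apply. ∎

## 6. Proofs of Theorems D and C

Write $G_0=PSL_n\mathbb R$.

### Proof of Theorem D

Since the Euler number is nonzero, $h$ has finite order $o$ in $H_1(M;\mathbb Z)$. Let $\rho:\pi_1M\to G_0$ be completely reducible. On a $d$-dimensional irreducible summand of the complexified adjoint representation, $h$ acts by a scalar $\zeta$. Taking determinants gives $\zeta^{do}=1$.

So $\operatorname{tr}\mathrm{Ad}\,\rho(h)$ takes finitely many values, and it equals $n^2-1$ exactly when $\rho(h)=1$. This proves that $\mathcal X(\Gamma,G_0)$ is open and closed in $\mathcal X(\pi_1M,G_0)$.

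For odd $n$ we have $G_0=PGL_n\mathbb R=SL_n\mathbb R$. For even $n$, the bundle $\det E=\bigotimes_{i\le\kappa}(L_i\otimes L_{n+1-i})$ is equivariantly trivial. Hence $\hat\rho$ has determinant one, and the representations in $\mathcal H_{\mathbf S}$ take values in $G_0$.

Their centralisers in $PGL_n\mathbb R$ are trivial. So the preimage of $\mathcal H_{\mathbf S}$ in $\mathcal X(\Gamma,G_0)$ is a covering of degree $[PGL_n\mathbb R:G_0]=\gcd(n,2)$. This covering is trivial because $\mathcal H_{\mathbf S}$ is contractible.

The map $\mathrm{Hom}(\pi_1M,G')\to\mathrm{Hom}(\pi_1M,G_0)$ is a principal $\mathrm{Hom}(\pi_1M,Z')$-covering of an open and closed subset. To see this, lift the images of the generators locally. The relators then take locally constant values in the discrete group $Z'$.

This covering is equivariant for conjugation by $G_0$, which is free and proper over each copy of $\mathcal H_{\mathbf S}$. It therefore descends to a covering of that copy, which is empty or trivial. This gives the stated components and lifts.

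Finally, let $n$ be even and $G'=SL_n\mathbb R$. The group $\hat\Gamma$ of Section 3 is the pullback of $SL_n\mathbb R\to G_0$ under $\rho$. So a lift exists exactly when $\pi_1M\to\Gamma$ lifts to $\hat\Gamma$. By the definition of $\hat\Gamma$, this means that the pullback of $\mathcal N$ to $M$ has a square root, that is, its first Chern class vanishes modulo two.

The pullback of $K$ contributes $w_2(TM)$, which is zero because $M$ is an oriented three-manifold. The pullback of $\mathcal O(D_i)$ contributes the Poincaré dual of $\sum_j(k_{j,i}-1)[f_j]$. Since $D_i=D_{n-i}$, only $i=\kappa$ survives modulo two. As $k_{j,\kappa}=2m_js_{j,\kappa+1}$, this is the stated criterion. For the principal type, $k_{j,\kappa}=1$. ∎

### Proof of Theorem C

The map $\mathcal X(\Gamma,G_0)\to\mathcal X$ is the quotient by a finite group onto an open and closed subset. So it maps components onto components. By Theorems A and D and Lemma 1, exactly
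$$\gcd(n,2)\Big(\prod_j\nu_n(m_j)-\delta_{g,1}\Big)$$
components lie over the $\mathcal H_{\mathbf S}$. By Theorem B, the remaining components are exactly those containing a representation into $PSO(n)$. We count them by the method of [HL].

Present $\Gamma$ by the relations $\prod_{i=1}^g[a_i,b_i]\prod_jc_j=1$ and $c_j^{m_j}=1$. The conjugacy class of $\rho(c_j)$ is locally constant on $\mathrm{Hom}(\Gamma,G_0)$, and it meets $PSO(n)$.

By uniqueness of the Cartan decomposition, elements of $PSO(n)$ that are conjugate in $G_0$ are conjugate in $PSO(n)$. The same holds for $\mathrm{Spin}(n)$ inside the universal cover $\widetilde G_0$. So each component determines a tuple $\mathbf C$.

Fix conjugacy classes $\tilde C_j\subset\mathrm{Spin}(n)$ over the $C_j$. Lift the images of the generators to $\widetilde G_0$, with $\tilde c_j$ conjugate into $\tilde C_j$. The class of
$$\prod_i[\tilde a_i,\tilde b_i]\prod_j\tilde c_j\quad\text{in }Z/Z_{\mathbf C}$$
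is independent of the lifts and is locally constant.

For each $z\in Z$, consider the fibre over $z$ of the map
$$\mathrm{Spin}(n)^{2g}\times\prod_j\tilde C_j\longrightarrow\mathrm{Spin}(n)$$
given by the same word. It is nonempty, because $g\ge1$ and every element of a compact connected semisimple group is a commutator [Gt]. It is connected by [AMM, Theorem 7.2 and §9]: this map is a group-valued moment map on a compact connected space, and such maps have connected fibres when the group is compact and simply connected.

This fibre maps onto the set of $PSO(n)$-representations with invariants $(\mathbf C,[z])$. Hence exactly $\sum_{\mathbf C}|Z/Z_{\mathbf C}|$ components contain a representation into $PSO(n)$. This proves the first formula.

Let $n$ be odd, so $Z=\{\pm1\}$. Centralisers of elements of $\mathrm{Spin}(n)$ are connected. So the two lifts of $c\in SO(n)$ are conjugate exactly when the centraliser of $c$ is disconnected. That centraliser is the product of $S(O(n_+)\times O(n_-))$ with unitary groups, where $n_\pm$ are the multiplicities of the eigenvalues $\pm1$. Since $n_+\ge1$, it is disconnected exactly when $n_->0$.

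Thus $|Z/Z_{\mathbf C}|=2$ if no $C_j$ has eigenvalue $-1$, and $|Z/Z_{\mathbf C}|=1$ otherwise. There are $\prod_j\nu_n(m_j)$ tuples in all, and $\prod_j\binom{\kappa+\lfloor(m_j-1)/2\rfloor}{\kappa}$ tuples without eigenvalue $-1$. The second formula follows. ∎

## References

[ALS] D. Alessandrini, G.-S. Lee, F. Schaffhauser, *Hitchin components for orbifolds*, J. Eur. Math. Soc. 25 (2023), 1285–1347.

[AMM] A. Alekseev, A. Malkin, E. Meinrenken, *Lie group valued moment maps*, J. Differential Geom. 48 (1998).

[Be] F. Belgun, *Normal CR structures on compact 3-manifolds*, Math. Z. 238 (2001).

[BGG] S. Bradlow, O. García-Prada, P. Gothen, *Surface group representations and $U(p,q)$-Higgs bundles*, J. Differential Geom. 64 (2003).

[BK] D. Baraglia, M. Kamgarpour, *On the image of the parabolic Hitchin map*, Q. J. Math. 69 (2018).

[C] K. Corlette, *Flat $G$-bundles with canonical metrics*, J. Differential Geom. 28 (1988).

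[Go] M. González, *Very stable parabolic $G$-Higgs bundles and affine flag varieties*, arXiv:2606.16880.

[Gt] M. Gotô, *A theorem on compact semi-simple groups*, J. Math. Soc. Japan 1 (1949).

[H1] N. Hitchin, *The self-duality equations on a Riemann surface*, Proc. London Math. Soc. 55 (1987).

[H2] N. Hitchin, *Lie groups and Teichmüller space*, Topology 31 (1992).

[HL] N.-K. Ho, C.-C. M. Liu, *Connected components of spaces of surface group representations II*, Int. Math. Res. Not. (2005).

[JM] D. Johnson, J. Millson, *Deformation spaces associated to compact hyperbolic manifolds*, in Discrete Groups in Geometry and Analysis, Progr. Math. 67 (1987).

[K] H. Kasuya, *Hitchin sections on 3-dimensional Sasakian manifolds*, arXiv:2609.06919.

[KSZ] G. Kydonakis, H. Sun, L. Zhao, *Topological invariants of parabolic $G$-Higgs bundles*, arXiv:1806.00884.

[NS] B. Nasatyr, B. Steer, *Orbifold Riemann surfaces and the Yang–Mills–Higgs equations*, Ann. Scuola Norm. Sup. Pisa 22 (1995).

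[S1] C. Simpson, *Constructing variations of Hodge structure using Yang–Mills theory and applications to uniformization*, J. Amer. Math. Soc. 1 (1988).

[S2] C. Simpson, *Higgs bundles and local systems*, Publ. Math. IHÉS 75 (1992).

[W] A. Weil, *Remarks on the cohomology of groups*, Ann. of Math. 80 (1964).
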